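\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}

\title{Sharp rates for inhomogeneous Markov chains\\ with a non-smooth limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{.85\textwidth}
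\textbf{Abstract:} Suppose that the generators of an inhomogeneous Markov chain approach that of a Markov process, with an error $\epsilon_n$ on functions of class $\sC^N$. Bena\"im, Bouguet and Cloez proved that the laws of the chain form an asymptotic pseudotrajectory of the limit semigroup, provided that this semigroup has $N$ derivatives. We determine what happens without this regularity. For a possibly degenerate jump diffusion with coefficients of class $\sC^\beta$, $1\le\beta\le N$, the error is of order $\epsilon_n^{\beta/N}$, up to a term due to the time step. The exponent is optimal for every $\beta$ and $N$, and convergence may fail for every $\beta<1$. For $\beta=1$, a coupling of the limit process is all that is needed, and the bound holds in Wasserstein distance. We also settle the question, left open by these authors, of the moments of the penalized bandit algorithm, and obtain rates of convergence in law for it.

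\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Let $(y_n)_{n\ge0}$ be an inhomogeneous Markov chain on $\R^D$, run with steps $\gamma_n$ which decrease to $0$ and are not summable. Its discrete generators are
\begin{equation}\label{eq:Ln}
\cL_nf(y):=\gamma_{n+1}^{-1}\,\E[f(y_{n+1})-f(y_n)\mid y_n=y].
\end{equation}
Suppose that they approach the generator $\cL$ of a Markov semigroup $(P_t)$, with an error of order $\epsilon_n$ on functions with $N$ bounded derivatives. We ask how closely the laws of the chain follow those of the limit process.

Bena\"im, Bouguet and Cloez \cite[Theorem~2.6]{BBC} showed that the error over a bounded time window is $\mathcal O(\gamma_n\vee\epsilon_n)$, for smooth test functions $f$ such that $\cL f$ and $\cL\cL f$ are bounded. Besides moment bounds, they assume that $P_tf$ has $N$ bounded derivatives when $f$ is smooth. This hypothesis is restrictive. A degenerate process does not regularize, so that $P_tf$ is in general no smoother than the coefficients.

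Our main result, Theorem~\ref{th:main}, does without this hypothesis. For jump diffusions with coefficients of class $\sC^\beta$, and leaving aside the contribution of the time step, Theorems~\ref{th:main} and~\ref{th:opt} give the exact order of the worst error:
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Regularity of the coefficients&$0<\beta<1$&$1\le\beta<N$&$\beta=N$\\\hline
Worst error&no convergence&$\epsilon_n^{\beta/N}$&$\epsilon_n$, as in \cite{BBC}\\\hline
\end{tabular}
\end{center}
The endpoint $\beta=1$ is proved for an abstract semigroup, in Wasserstein distance, under a coupling condition which allows for state-dependent jump rates and superlinear drifts. The method is to replace $P_tf$ by a smooth approximate supersolution of the Kolmogorov equation. Theorem~\ref{th:exact}, which contains the theorem of \cite{BBC}, shows that the existence of such functions is necessary as well as sufficient for an error bound.

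Two lines of work are close to ours. The first one concerns schemes with decreasing steps. Pag\`es and Panloup \cite{PP} obtain nearly optimal Wasserstein and total variation rates for the Euler scheme of a smooth elliptic diffusion, and Bally and Qin \cite{BQ} treat jump processes. The abstract framework of Alfonsi, Bally and Kohatsu-Higa \cite{ABK} rests on a coupling between one step of the scheme and the process. Convergence of generators does not supply such a coupling; we only couple the limit process with itself.

The second line concerns monotone numerical schemes. Krylov \cite{Kry} introduced the method of shaking the coefficients to handle Lipschitz data. Barles and Jakobsen \cite{BJ} applied it to general consistent schemes, and it was extended to jump diffusions in \cite{JKL}. For diffusions on a finite horizon, our exponent at $\beta=1$ is the one given by this method, and our proof at $\beta=1$ combines Krylov's idea with the duality between couplings and infimal convolutions \cite{Kuw}. The semigroup version in \cite{BJKL} assumes an approximate invariance under translations, which rules out a variable diffusion coefficient. Beyond Lipschitz data, Dong and Krylov \cite{DK} study finite differences with $\sC^1$ and $\sC^2$ coefficients. Mikulevi\v cius \cite{Mik} obtains the order $\beta/2-1$, for $2<\beta\le4$, for the Euler scheme of a degenerate diffusion; our theorem gives $\beta/4$. We know of no earlier result giving the exponent $\beta/N$ over the whole range, or the matching lower bounds. The hardest range is $1<\beta<2$, where neither shaking nor smoothing the coefficients is enough. There we add a corrector built from an energy inequality of Bernstein's type.

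Section~\ref{sec:results} contains the assumptions and the statements, including rates of convergence to equilibrium for arbitrary steps. Section~\ref{sec:illustrations} is devoted to examples. In particular, we prove that all the moments of the rescaled penalized bandit algorithm are bounded, which was left open in \cite[Section~3.2]{BBC}, and we construct the chains that show optimality. The general theorems are proved in Section~\ref{sec:proofs}, and the technical estimates in Section~\ref{sec:appendix}.

\section{Main results}\label{sec:results}

\subsection{Framework}

We fix an integer $N\ge2$ and a real number $d\ge2$, and use the following notation.
\begin{itemize}
\item $\nabla^kf$ is the tensor of the derivatives of order $k$ of $f$, and $\|f\|_N:=\sum_{k=0}^N\|\nabla^kf\|_\infty$ is the norm of $\sC^N_b$.
\item For $\beta=p+\vartheta$, with $p\ge0$ an integer and $0<\vartheta\le1$,
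\[[f]_\beta:=\sum_{k=1}^p\|\nabla^kf\|_\infty+\sup_{x\ne y}\frac{|\nabla^pf(x)-\nabla^pf(y)|}{|x-y|^\vartheta}.\]
Thus $[f]_1$ is the Lipschitz constant of $f$.
\item $W_1(\nu,\nu')$ and $d_\beta(\nu,\nu')$ are the suprema of $|\nu(f)-\nu'(f)|$ over $\{[f]_1\le1\}$ and over $\{\|f\|_\infty+[f]_\beta\le1\}$, respectively. The law of a random variable $X$ is $\mathscr L(X)$.
\item $\chi(x):=(1+|x|)^d$ and $\rho_\delta(x):=(\delta^2+|x|^2)^{1/2}$.
\item $C$ denotes a constant which may change from line to line, but never depends on the index $n$, the time $t$, the point $x$, the scale $\delta$ or the (normalized) test function.
\end{itemize}

Let $(P_t)_{t\ge0}$ be a Markov semigroup on $\R^D$ which preserves $\sC^0_b$. We write $X^x$ for the process started at $x$, and $\Phi(\nu,t):=\nu P_t$. Let $\sD$ be a linear subspace of $\sC^N_b$ such that, for $f\in\sD$, the pointwise limit
\[\cL f(x):=\lim_{h\downarrow0}h^{-1}(P_hf(x)-f(x))\]
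exists, is continuous, and is $o(\chi)$ at infinity.

The sequences $(\gamma_n)_{n\ge1}$ and $(\epsilon_n)_{n\ge0}$ take values in $(0,1]$, are non-increasing and tend to $0$, and $\sum\gamma_n=\infty$. Set
\[\tau_n:=\gamma_1+\dots+\gamma_n,\qquad m(t):=\max\{n:\tau_n\le t\},\qquad\mu_t:=\mathscr L(y_{m(t)}).\]
In the terminology of \cite{BH,BBC}, $(\mu_t)$ is an asymptotic pseudotrajectory of $\Phi$ for a given distance if, for each $T$, the distance between $\mu_{t+s}$ and $\Phi(\mu_t,s)$ tends to $0$ as $t\to\infty$, uniformly in $s\le T$. It is a $\lambda$-pseudotrajectory if this happens at speed $\e^{-\lambda t+o(t)}$ or faster. The exponent obtained in \cite{BBC} is
\[\lambda(\gamma,\epsilon):=-\limsup_{n\to\infty}\tau_n^{-1}\log(\gamma_n\vee\epsilon_n).\]

\subsection{Assumptions and main theorem}

The first two assumptions bear on the chain. They only involve its marginal laws, and the Markov property is never used.

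\begin{assumption}[Convergence of generators in mean]\label{as:conv}
There is a constant $M_1$ such that, for all $n\ge0$ and $f\in\sD$,
\[\left|\gamma_{n+1}^{-1}\,\E[f(y_{n+1})-f(y_n)]-\E[\cL f(y_n)]\right|\le M_1\epsilon_n\|f\|_N.\]
\end{assumption}

\begin{assumption}[Moments]\label{as:mom}
There is a constant $M_2$ such that $\E[\chi(y_n)]\le M_2$ for all $n\ge0$.
\end{assumption}

Under Assumption~\ref{as:mom}, Assumption~\ref{as:conv} follows from the pointwise bound $|\cL_nf-\cL f|\le C\epsilon_n\|f\|_N\,\chi$, which is the form used in \cite{BBC}.

For the limit process, we use either of the next two conditions.

\begin{assumption}[Coupling]\label{as:coup}
There exist $\alpha\in[\frac12,1]$, $r\ge0$ and $K\ge1$ such that, for all $t\in[0,1]$ and $x\in\R^D$,
\[P_t\chi(x)\le K\chi(x),\qquad\E|X^x_t-x|\le K\chi(x)t^\alpha.\]
Moreover, for all $t,\delta\in[0,1]$, $x,y\in\R^D$ and $|z|\le\delta$, there is a coupling $(X,X')$ of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ such that
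\begin{equation}\label{eq:coup}
\E[\rho_\delta(X-X'-z)]\le\e^{rt}\rho_\delta(x-y-z)+Kt\delta\,(\chi(x)+\chi(y)).
\end{equation}
\end{assumption}

For $\delta=0$, \eqref{eq:coup} says that $[P_tf]_1\le\e^{rt}[f]_1$. The assumption asks that this familiar bound survive when the distance is rounded off and shifted at scale $\delta$. It holds under the usual Lipschitz or monotonicity conditions on the coefficients (Proposition~\ref{pr:sde}).

\begin{assumption}[Coefficients of class $\sC^\beta$]\label{as:beta}
We have $d\ge4$, and $(P_t)$ is the semigroup of the equation
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t+\int F(X_{t-},\xi)\,\widetilde{\mathcal N}(dt,d\xi),
\end{equation}
where $B$ is a Brownian motion and $\widetilde{\mathcal N}$ is an independent compensated Poisson measure with intensity $dt\,\Lambda(d\xi)$. For some $\beta\in[1,N]$ and some bounded function $\kappa\in L^2(\Lambda)$,
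\[[b]_\beta+[\sigma]_\beta<\infty,\qquad|F(0,\xi)|+[F(\cdot,\xi)]_\beta\le\kappa(\xi).\]
We set $\alpha=1$ if $\sigma=0$ and $\kappa\in L^1(\Lambda)$, and $\alpha=\frac12$ otherwise.
\end{assumption}

No ellipticity is required. In both cases, the relevant length scale is
\[\delta_n:=\epsilon_n^{1/N}\vee\gamma_{n+1}^{\alpha/2}.\]

\begin{theorem}[Pseudotrajectories of a non-smooth semigroup]\label{th:main}
Let Assumptions~\ref{as:conv} and~\ref{as:mom} hold with $\sC^\infty_b\subseteq\sD$, and let $T>0$.
\begin{enumerate}[i)]
\item Under Assumption~\ref{as:coup}, there is a constant $C$ such that, for all $t\ge0$,
\[\sup_{0\le s\le T}W_1(\mu_{t+s},\Phi(\mu_t,s))\le C\delta_{m(t)}.\]
\item Under Assumption~\ref{as:beta}, there is a constant $C$ such that, for all $t\ge0$,
\[\sup_{0\le s\le T}d_\beta(\mu_{t+s},\Phi(\mu_t,s))\le C\left(\delta_{m(t)}^\beta+\gamma_{m(t)+1}\right).\]
\end{enumerate}
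In particular, $(\mu_t)$ is an asymptotic pseudotrajectory of $\Phi$. If $N\ge2/\alpha$ and $\lambda(\gamma,\epsilon)>0$, it is a $\frac1N\lambda(\gamma,\epsilon)$-pseudotrajectory in case i), and a $\frac\beta N\lambda(\gamma,\epsilon)$-pseudotrajectory in case ii).
\end{theorem}

The condition $N\ge2/\alpha$ holds whenever $N\ge4$ or $\alpha=1$. For $\beta=N$ we then find the rate of \cite{BBC} again, now on the whole unit ball of $\sC^N_b$, with no condition on $\cL f$ or $\cL\cL f$. The next result shows that neither the exponent nor the range of $\beta$ can be improved.

\begin{theorem}[Optimality]\label{th:opt}\leavevmode
\begin{enumerate}[i)]
\item Let $N\ge2$, $\beta\in[1,N]$, $(\gamma_n)$ and $(\epsilon_n)$ be arbitrary. There are a process on $\R^2$ satisfying Assumptions~\ref{as:coup} and~\ref{as:beta} with $\alpha=1$, a bounded Markov chain satisfying $\|\cL_nf-\cL f\|_\infty\le\epsilon_n\|f\|_N$ for all $f\in\sC^N_b$, a function $f_0\in\sC^\infty_c$ and a constant $c>0$ such that, for all $t\ge0$,
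\[\mu_{t+1}(f_0)-\Phi(\mu_t,1)(f_0)\ge c\,\epsilon_{m(t+1)}^{\beta/N}-3\gamma_{m(t)+1}.\]
The semigroup contracts $W_1$ at rate $\frac12$, and its invariant law $\pi$ satisfies, for all $n\ge0$,
\[\E[f_0(y_n)]-\pi(f_0)\ge c\,\epsilon_n^{\beta/N}.\]
\item For each $\beta\in(0,1)$, there are a Feller semigroup with generator $\cL f=bf'$, where $b$ is bounded and $\beta$-H\"older, and a chain satisfying Assumptions~\ref{as:conv} and~\ref{as:mom} with $M_1=0$, such that $(\mu_t)$ is not an asymptotic pseudotrajectory for $W_1$ or any $d_{\beta'}$.
\item The same failure occurs for a diffusion such that $W_1(P_t(x,\cdot),P_t(y,\cdot))=\e^{-t}|x-y|$. Hence \eqref{eq:coup} cannot be restricted to $\delta=0$.
\end{enumerate}
\end{theorem}

With $\gamma_n=1/n$ and $\epsilon_n=(n+1)^{-\lambda}$, $0<\lambda<1$, part i) shows that the exponent $\frac\beta N\lambda(\gamma,\epsilon)$ is attained, even on a single smooth test function.

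\begin{remark}[What is not claimed]
Optimality refers to the class of all chains satisfying the assumptions; a particular scheme may do better. When $N<2/\alpha$, we do not know whether the term $\gamma_{n+1}^{\alpha/2}$ can be improved. It never exceeds $\epsilon_n^{1/N}$ in the applications below. Finally, state-dependent jump rates are covered by part i) of Theorem~\ref{th:main}, but not by part ii).
\end{remark}

We now identify exactly what must be asked of a general semigroup. Let $\mathcal K$ be the set of probability measures such that $\nu(\chi)\le M_2$, and let $\mathcal S(g):=\sup_{\nu\in\mathcal K}\nu(g)$. For $n<n'$, call a family $(\nu_k)_{n\le k\le n'}$ of elements of $\mathcal K$ \emph{admissible} if
\[|\nu_{k+1}(g)-\nu_k(g+\gamma_{k+1}\cL g)|\le M_1\gamma_{k+1}\epsilon_k\|g\|_N\qquad(g\in\sD,\ n\le k<n').\]
These are exactly the marginals of the Markov chains which satisfy Assumptions~\ref{as:conv} and~\ref{as:mom} between the times $n$ and $n'$, since any family of laws is realized by independent variables.

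\begin{theorem}[Exact worst error]\label{th:exact}
Let $f\in\sC^0_b$ and $w_n:=P_{\tau_{n'}-\tau_n}f$. The supremum of $\nu_{n'}(f)-\nu_n(w_n)$ over admissible families is equal to
\[\inf_{w_{n+1},\dots,w_{n'}\in\sD}\left\{\mathcal S(f-w_{n'})+\sum_{k=n}^{n'-1}\Big[\mathcal S(w_{k+1}+\gamma_{k+1}\cL w_{k+1}-w_k)+M_1\gamma_{k+1}\epsilon_k\|w_{k+1}\|_N\Big]\right\}.\]
\end{theorem}

This is a convex duality in the spirit of \cite{FV}, and it holds with any norm in place of $\|\cdot\|_N$. Under the regularity hypothesis of \cite{BBC}, one can choose $w_k=P_{\tau_{n'}-\tau_k}f$. The first term then vanishes, and the term of index $k$ is at most $\frac12\gamma_{k+1}^2\|\cL\cL f\|_\infty+C\gamma_{k+1}\epsilon_k$. This is the estimate of \cite[Theorem~2.6]{BBC}. The proof of Theorem~\ref{th:main} consists in finding good functions $w_k$ when this choice is unavailable.

\subsection{Consequences}

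Write $(d_\star,\eta_n)$ for $(W_1,\delta_n)$ in case i) of Theorem~\ref{th:main}, and for $(d_\beta,\delta_n^\beta+\gamma_{n+1})$ in case ii).

\begin{theorem}[Convergence to equilibrium for arbitrary steps]\label{th:speed}
In the setting of Theorem~\ref{th:main}, suppose that there are $M_3,v>0$ such that
\[d_\star(\Phi(\nu,t),\Phi(\nu',t))\le M_3\e^{-vt}d_\star(\nu,\nu')\]
for all $t\ge0$ and all laws $\nu,\nu'$ with a first moment. Let $\pi$ be an invariant law with a first moment. Then, for all $t\ge0$,
\[\sup_{s\ge0}d_\star(\mu_{t+s},\Phi(\mu_t,s))\le C\eta_{m(t)},\qquad d_\star(\mu_t,\pi)\le C\e^{-vt}+C\int_0^t\e^{-v(t-s)}\eta_{m(s)}\,ds.\]
If moreover $\limsup_n\gamma_{n+1}^{-1}\log(\eta_n/\eta_{n+1})<v$, then $d_\star(\mathscr L(y_n),\pi)\le C\eta_n$.
\end{theorem}

The last condition, which is of the same kind as in \cite{PP}, holds when $\gamma_n=n^{-a}$ with $0<a<1$ and $\epsilon_n$ is a power of $\gamma_{n+1}$. For such steps $\lambda(\gamma,\epsilon)=0$, and \cite[Theorem~2.8]{BBC} gives no rate. By Theorem~\ref{th:opt}.i), the order $\epsilon_n^{1/N}$ in Wasserstein distance is optimal here too.

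\section{Illustrations}\label{sec:illustrations}

\subsection{Jump Diffusions and Decreasing Step Euler Scheme}

To allow for state-dependent jump rates, add to the right-hand side of \eqref{eq:sde} a term
\[\int G(X_{t-},\xi)\,\mathcal N'(dt,d\xi),\]
where $\mathcal N'$ is a further independent Poisson measure, not compensated, with intensity $dt\,\Lambda'(d\xi)$. The next result is proved in Section~\ref{sec:appendix}.

\begin{proposition}[Assumption~\ref{as:coup} for jump diffusions]\label{pr:sde}
Suppose that $F(0,\cdot)\in L^2(\Lambda)$, that $G(0,\cdot)\in L^1(\Lambda')$, and that, for some $L,q\ge0$ and all $x,y$,
\begin{gather*}
\langle b(x)-b(y),x-y\rangle\le L|x-y|^2,\qquad|b(x)-b(y)|\le L(1+|x|+|y|)^q|x-y|,\\
|\sigma(x)-\sigma(y)|^2+\int|F(x,\cdot)-F(y,\cdot)|^2d\Lambda\le L|x-y|^2,\qquad\int|G(x,\cdot)-G(y,\cdot)|\,d\Lambda'\le L|x-y|.
\end{gather*}
Suppose also that $d>2\vee(q+1)$, and that the equation has a unique strong solution from each point, with $P_t\chi\le C\chi$ for $t\le1$. Then one may take $\sD=\sC^N_b$, the operator $\cL$ is the one given by It\^o's formula, and Assumption~\ref{as:coup} holds with $\alpha=\frac12$. It holds with $\alpha=1$ if $\sigma=0$ and $\int|F(x,\cdot)|\,d\Lambda\le C(1+|x|)$.
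\end{proposition}

In particular, Assumption~\ref{as:beta} implies Assumption~\ref{as:coup} with the same $\alpha$, the moment bound being standard when $\kappa$ is bounded and square integrable.

Now take $F=G=0$, and consider the scheme
\[y_{n+1}=y_n+\gamma_{n+1}b(y_n)+\sqrt{\gamma_{n+1}}\,\sigma(y_n)E_{n+1},\]
where the $E_n$ are i.i.d.\ and centered, with identity covariance and a fourth moment.

\begin{proposition}[Results for the Euler scheme]
Suppose that $[b]_\beta+[\sigma]_\beta<\infty$ and $\sup_n\E|y_n|^4<\infty$. If $1\le\beta\le3$, then
\[\sup_{s\le T}d_\beta(\mu_{t+s},\Phi(\mu_t,s))\le C\gamma_{m(t)+1}^{\beta/6}.\]
If the third moments of $E_1$ vanish, the bound holds for $1\le\beta\le4$ with the exponent $\beta/4$. For $\beta=1$, one may replace $d_1$ by $W_1$.
\end{proposition}

\begin{proof}
Take $d=4$. Taylor's formula gives $|\cL_nf-\cL f|\le C\gamma_{n+1}^{1/2}\|f\|_3\,\chi$ in general, and $|\cL_nf-\cL f|\le C\gamma_{n+1}\|f\|_4\,\chi$ if the third moments vanish. Apply Theorem~\ref{th:main} with $\alpha=\frac12$.
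\end{proof}

The matrix $\sigma$ may be degenerate and the $E_n$ may take finitely many values. For Gaussian $E_n$ and $\beta<2$, the pathwise order $\frac12$ is of course better.

\subsection{Penalized Bandit Algorithm}

We consider the algorithm of Lamberton and Pag\`es \cite{LP}, in the general form of \cite[Section~3.2]{BBC}. Let $\gamma_n=n^{-1/2}$ and $x_1\in[0,1]$. Given $x_n=x$,
\[x_{n+1}-x=\begin{cases}
\gamma_{n+1}(1-x)&\text{with probability }p_1(x),\\
-\gamma_{n+1}x&\text{with probability }p_0(x),\\
\gamma_{n+1}^2(1-x)&\text{with probability }\widetilde p_1(x),\\
-\gamma_{n+1}^2x&\text{with probability }\widetilde p_0(x),
\end{cases}\]
where the four functions are non-negative, of class $\sC^1$ and of sum $1$, and $p_0$ is of class $\sC^2$. We assume that
\begin{equation}\label{eq:bandit}
p_0(1)=0,\quad p_1(1)+p_0'(1)>0,\quad\widetilde p_1(0)>0,\quad(1-x)p_1(x)>xp_0(x)\ \text{ for }0<x<1.
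\end{equation}
All these conditions are among the hypotheses of \cite[Proposition~3.4]{BBC}. The rescaled chain is $y_n:=(1-x_n)/\gamma_n$, $n\ge1$. In this subsection, $a:=\widetilde p_0(1)$, $b:=p_1(1)$, $c:=-p_0'(1)\ge0$ and $v:=b-c>0$. The limit generator is
\[\cL f(y)=(a-by)f'(y)+cy_+[f(y+1)-f(y)].\]

It is proved in \cite{LP,BBC} that $y_n$ converges in law, with no rate. The argument of \cite{BBC} goes through a truncated chain, because the authors could not decide whether the third moments of $y_n$ are bounded. The following lemma, proved in Section~\ref{sec:appendix}, answers this question.

\begin{lemma}[Moments of the rescaled algorithm]\label{le:moments}
Under \eqref{eq:bandit}, $\sup_n\E[y_n^q]<\infty$ for every $q>0$.
\end{lemma}

\begin{proposition}[Results for the bandit algorithm]\label{pr:bandit}
Assume \eqref{eq:bandit}, and let $\pi$ be the invariant law of the limit process. Then
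\[W_1(\mathscr L(y_n),\pi)\le Cn^{-1/4},\qquad|\E[f(y_n)]-\pi(f)|\le C(\|f'\|_\infty+\|f''\|_\infty)\,n^{-1/2}\]
for all $n\ge1$ and all $f\in\sC^2(\R_+)$.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_{n+1}$ and $|g|_*:=[g]_1+[g']_1$. We have $\gamma_n/\gamma=1+\mathcal O(\gamma^2)$. Given $y_n=y\in[0,1/\gamma_n]$, the four possible increments of the chain are therefore
\[-\gamma y+\mathcal O(\gamma^2y),\qquad1+\mathcal O(\gamma y),\qquad\mathcal O(\gamma^2y),\qquad\gamma+\mathcal O(\gamma^2y).\]
Their probabilities are $b+\mathcal O(\gamma y)$, $c\gamma y+\mathcal O(\gamma^2(1+y)^2)$, $\mathcal O(1)$ and $a+\mathcal O(\gamma y)$. Since $\gamma y\le1$, it follows that
\begin{equation}\label{eq:bcons}
|\cL_ng(y)-\cL g(y)|\le C\gamma(1+y)^2|g|_*.
\end{equation}
By Lemma~\ref{le:moments}, Assumptions~\ref{as:conv} and~\ref{as:mom} hold with $N=2$, $\epsilon_n=\gamma_{n+1}$ and any $d$. Proposition~\ref{pr:sde} applies with $\alpha=1$, $G(y,\xi)=\mathbf 1_{\{\xi\le cy\}}$ and $\Lambda'$ the Lebesgue measure on $(0,\infty)$. Two solutions driven by the same Poisson measure stay ordered, so that their mean distance decays at least like $\e^{-vt}$. This known contraction of $W_1$ (see \cite{GPS}) yields a unique invariant law with a first moment. Theorem~\ref{th:speed} gives the first bound.

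On $\R_+$, the limit is a branching process with immigration \cite{KW}. This means that $X_t^{y+h}$ has the law of $X^y_t+Z^h_t$, where $Z^h$ is an independent process with $a=0$ started at $h$, and $\E[Z^h_t]=h\e^{-vt}$. Applying this once and twice, we get
\begin{gather*}
|P_tf(y+h)-P_tf(y)|\le\|f'\|_\infty h\e^{-vt},\\
|P_tf(y+h+h')-P_tf(y+h)-P_tf(y+h')+P_tf(y)|\le\|f''\|_\infty hh'\e^{-2vt}.
\end{gather*}
Hence $|P_tf|_*\le\e^{-vt}|f|_*$. Next, $|\cL g(y')-\cL g(y)|\le C(1+y)|y'-y|\,|g|_*$ and $\E|X^y_s-y|\le C(1+y)s$ for $s\le1$. Dynkin's formula thus gives
\[|P_\gamma g-g-\gamma\cL g|(y)\le C\gamma^2(1+y)^2|g|_*.\]
Combine this with \eqref{eq:bcons} for $g=P_{\tau_n-\tau_{k+1}}f$ at step $k$, and sum over $k$:
\[|\E[f(y_n)]-\E[P_{\tau_n-\tau_1}f(y_1)]|\le C|f|_*\sum_{k=2}^n\gamma_k^2\e^{-v(\tau_n-\tau_k)}\le C|f|_*\gamma_n.\]
The last inequality uses $\gamma_k\le C\gamma_n\e^{v(\tau_n-\tau_k)/2}$ for $k\le n$. Finally, $|\E[P_{\tau_n-\tau_1}f(y_1)]-\pi(f)|\le C|f|_*\e^{-v\tau_n}\le C|f|_*\gamma_n$.
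\end{proof}

\begin{remark}[Regret]
For two arms with success probabilities $p_A>p_B$, the algorithm of \cite{LP} corresponds to $p_1(x)=p_Ax$, $p_0(x)=p_B(1-x)$, $\widetilde p_1(x)=(1-p_B)(1-x)$ and $\widetilde p_0(x)=(1-p_A)x$. The mean of $\pi$ is $a/v$. Taking $f(y)=y$, we find that the pseudo-regret is
\[(p_A-p_B)\sum_{k=1}^n\E[1-x_k]=2(1-p_A)\sqrt n+\mathcal O(\log n)\]
for fixed $p_A,p_B$. Upper bounds of order $\sqrt n$, with uniformity in the parameters, were obtained in \cite{GPS}.
\end{remark}

\subsection{A Lazy Walk on the Cantor Set}

The example that shows optimality is a variant of the lazier and lazier random walk of \cite[Section~3.4]{BBC}. The limit process jumps onto a Cantor set. The chain imitates these jumps by a quadrature rule which puts some mass in the gaps, and a function of class $\sC^\beta$ detects this mass.

\begin{proof}[Proof of Theorem~\ref{th:opt}.i)]
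\emph{The process.} Let $Q$ be the uniform measure on the triadic Cantor set. Choose $\varphi\in\sC^\infty_c((-\frac12,\frac12))$ with $0\le\varphi\le1$, $|\varphi'|\le\frac12$ and $\varphi(0)>0$. Set
\[g(x):=\sum_J|J|^\beta\varphi\left(\frac{x-x_J}{|J|}\right),\]
where $J$ ranges over the bounded gaps of the Cantor set and $x_J$ is the center of $J$. The terms have disjoint supports, so that scaling gives $[g]_1\le\frac12$ and $[g]_\beta<\infty$. Also, $0\le g\le1$ and $g$ vanishes on the Cantor set. On $\R^2$, let
\[\cL f(x):=\int f(\xi,g(x_1))\,Q(d\xi)-f(x).\]
This is \eqref{eq:sde} with $\Lambda=Q$, $F(x,\xi)=(\xi,g(x_1))-x$, $b=\int F\,dQ$ and $\sigma=0$. Thus Assumptions~\ref{as:beta} and~\ref{as:coup} hold with $\alpha=1$. Each common jump divides the distance between two copies by at least $2$, so that $W_1$ is contracted at rate $\frac12$. The invariant law $\pi$ is the image of $Q$ under $\xi\mapsto(\xi,0)$.

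\emph{The quadrature.} Since $Q$ has infinite support, there is a polynomial $R$ of degree less than $N$ such that $Q(Rh)=h(\frac12)$ for every polynomial $h$ of degree less than $N$. Let $\theta:=1/\max_{[0,1]}|R|$, which is at most $1$ because $Q(R)=1$. The formula
\[Q_0(h):=\theta h(\tfrac12)+Q((1-\theta R)h)\]
defines a probability measure with the same moments as $Q$ up to order $N-1$. Let $Q_k$ be the average of the affine copies of $Q_0$ on the $2^k$ intervals of generation $k$. By the self-similarity of $Q$ and Taylor's formula on each interval,
\[|Q_k(h)-Q(h)|\le3^{-kN}\|h^{(N)}\|_\infty,\qquad\text{whereas}\qquad Q_k(g)=\theta\varphi(0)3^{-(k+1)\beta}.\]
Let $k_n$ be the least integer $k\ge0$ such that $3^{-kN}\le\epsilon_n$. The sequence $r_n:=Q_{k_n}(g)$ is non-increasing, and $r_n\ge\theta\varphi(0)9^{-\beta}\epsilon_n^{\beta/N}$.

\emph{The chain.} Start from $y_0=(\frac12,1)$. From $y_n=x$, jump with probability $\gamma_{n+1}$ to $(\xi,g(x_1))$, where $\xi$ has law $Q_{k_n}$, and stay at $x$ otherwise. Then $\|\cL_nf-\cL f\|_\infty\le\epsilon_n\|f\|_N$. Both the chain and the process leave $[0,1]^2$ invariant. Choose $f_0\in\sC^\infty_c$ equal to $x_2$ on this square.

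Let $A_n$ be the mean of $g$ at the first coordinate of $y_n$, and let $A'_n:=\E[f_0(y_n)]$. We have
\[A_{n+1}=(1-\gamma_{n+1})A_n+\gamma_{n+1}r_n,\qquad A'_{n+1}=(1-\gamma_{n+1})A'_n+\gamma_{n+1}A_n.\]
As $A_0,A'_0\ge r_0$, induction gives $A_n,A'_n\ge r_n$. Since $\pi(f_0)=0$, this proves the second inequality.

For the first one, let $n=m(t)$ and $n'=m(t+1)$, and let $S$ be the number of jumps of the chain between these times. Given $y_n=x$ and $S$, the mean of $f_0(y_{n'})$ is $x_2$ if $S=0$, is $g(x_1)$ if $S=1$, and is at least $r_{n'}$ if $S\ge2$. For the process, $P_1f_0(x)=\e^{-1}(x_2+g(x_1))$. By Le Cam's inequality, the total variation distance between $\mathscr L(S)$ and the Poisson law of mean $1$ is at most
\[\sum_{k=n+1}^{n'}\gamma_k^2+|\tau_{n'}-\tau_n-1|\le3\gamma_{n+1}.\]
Therefore $\mu_{t+1}(f_0)-\mu_t(P_1f_0)\ge(1-2\e^{-1})r_{n'}-3\gamma_{n+1}$.
\end{proof}

\subsection{Two Motionless Chains}

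The two remaining counterexamples come from classical cases of non-uniqueness, due to Peano and to Girsanov \cite{Gir}.

\begin{proof}[Proof of Theorem~\ref{th:opt}.ii) and iii)]
Take $y_n=0$ for all $n$. It suffices to find semigroups such that $\cL f(0)=0$ for all $f\in\sC^2_b$, but for which $X^0_1$ is not almost surely $0$.

For ii), let $b(x)=|x|^\beta\wedge1$. Then $h(x):=\int_0^xdy/b(y)$ is a homeomorphism of $\R$, and the flow $X^x_t:=h^{-1}(h(x)+t)$ has the required properties.

For iii), let $\sigma(x)=|x|^{1/4}\wedge1$. Since $\sigma^{-2}$ is locally integrable, scale function and time change produce a regular diffusion which solves $dX_t=-X_t\,dt+\sigma(X_t)\,dB_t$ and spends no time at $0$; see \cite[Section~5.5]{KS}. By It\^o's formula, $\cL f=-xf'+\frac12\sigma^2f''$, which vanishes at $0$. Two independent copies, merged when they meet, stay ordered, and $\E[X^x_t]=x\e^{-t}$. Hence $W_1(P_t(x,\cdot),P_t(y,\cdot))=\e^{-t}|x-y|$. The two growth conditions of Assumption~\ref{as:coup} hold because $\sigma$ is bounded and the drift is linear.
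\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

Both parts of Theorem~\ref{th:main} rest on the following variant of the telescoping argument of \cite{BBC}. In this section, constants may depend on $T$.

\begin{lemma}[Comparison with a barrier]\label{le:barrier}
Let Assumptions~\ref{as:conv} and~\ref{as:mom} hold. Let $f\in\sC^0_b$, $t\ge0$, $n=m(t)$ and $\eta>0$. Suppose that $(w_s)_{0\le s\le T+1}$ is a family in $\sD$, of class $\sC^2$ in $s$ at each point, such that for all $s$
\begin{equation}\label{eq:barrier}
\begin{aligned}
|w_s-P_sf|&\le\eta\chi,&\qquad\cL w_s-\partial_sw_s&\le\eta\chi,\\
\epsilon_n\|w_s\|_N&\le\eta,&\gamma_{n+1}(|\partial_sw_s|+|\partial_s^2w_s|)&\le\eta\chi.
\end{aligned}
\end{equation}
Then $\mu_{t+s}(f)-\mu_t(P_sf)\le C\eta$ for all $s\le T$, where $C$ only depends on $T,M_1,M_2$.
\end{lemma}

\begin{proof}
Let $n'=m(t+s)$ and $s_k:=\tau_{n'}-\tau_k$, so that $|s_n-s|\le\gamma_{n+1}$. For $n\le k<n'$, Assumption~\ref{as:conv} gives
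\[\E[w_{s_{k+1}}(y_{k+1})]\le\E[(w_{s_{k+1}}+\gamma_{k+1}\cL w_{s_{k+1}})(y_k)]+M_1\gamma_{k+1}\eta.\]
By \eqref{eq:barrier} and Taylor's formula in time, $w_{s_{k+1}}+\gamma_{k+1}\cL w_{s_{k+1}}\le w_{s_k}+2\gamma_{k+1}\eta\chi$. Summing over $k$ yields
\[\E[w_0(y_{n'})]\le\E[w_{s_n}(y_n)]+(T+1)(M_1+2M_2)\eta.\]
It remains to note that $f\le w_0+\eta\chi$ and $w_{s_n}\le w_s+\eta\chi\le P_sf+2\eta\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}.i)]
Let $n=m(t)$, $\delta=\delta_n$ and $\theta=\delta^{1/\alpha}$, so that $\epsilon_n\le\delta^N$ and $\gamma_{n+1}\le\theta^2$. Let $[f]_1\le1$ and, without loss of generality, $f(0)=0$. Truncating $f$ at the levels $\pm1/\delta$ changes it by at most $\delta\chi$, and the integrals of $\chi$ against $\mu_{t+s}$ and $\mu_tP_s$ are bounded. We may thus assume that $\|f\|_\infty\le1/\delta$.

Set $u_s:=P_sf$. By Assumption~\ref{as:coup}, for $s\le T+3$ and $h\le1$,
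\[[u_s]_1\le\e^{rs},\qquad|u_{s+h}(x)-u_s(x)|\le\e^{rs}\,\E|X^x_h-x|\le C\chi(x)h^\alpha.\]

\emph{Step 1: infimal convolution.} Define
\[U_s(x):=\inf_{y\in\R^D}\left\{u_s(y)+2\e^{rs}\rho_\delta(x-y)\right\}.\]
The expression in braces is at least $u_s(x)+\e^{rs}|x-y|$, and equals $u_s(x)+2\e^{rs}\delta$ at $y=x$. Hence the infimum may be restricted to $|x-y|\le2\delta$, and
\begin{equation}\label{eq:U}
0\le U_s-u_s\le C\delta,\qquad[U_s]_1\le C,\qquad|U_{s+h}-U_s|\le C\chi h^\alpha.
\end{equation}

\emph{Step 2: $U$ remains a supersolution after small shifts.} Let $|z|\le\delta$, $|x-y|\le2\delta$ and $h\le1$. Take the coupling $(X,X')$ of $P_h(x+z,\cdot)$ and $P_h(y,\cdot)$ provided by \eqref{eq:coup}. Using $X'$ as a competitor in the infimum, we get
\begin{align*}
\E[U_s(X-z)]&\le\E[u_s(X')]+2\e^{rs}\,\E[\rho_\delta(X-X'-z)]\\
&\le u_{s+h}(y)+2\e^{r(s+h)}\rho_\delta(x-y)+Ch\delta\chi(x).
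\end{align*}
Minimizing over $y$ gives
\begin{equation}\label{eq:shift}
\E[U_s(X^{x+z}_h-z)]\le U_{s+h}(x)+Ch\delta\chi(x).
\end{equation}

\emph{Step 3: smoothing.} Let $\phi$ and $\psi$ be smooth probability densities, compactly supported in the unit ball and in $(0,1)$ respectively. Set
\[w_s(x):=\iint U_{s+\theta\varsigma}(x-\delta z)\,\phi(z)\psi(\varsigma)\,dz\,d\varsigma.\]
Then $w_s\in\sC^\infty_b$. Apply \eqref{eq:shift} at the point $x-\delta z$ with the shift $\delta z$, and integrate. This gives $P_hw_s\le w_{s+h}+Ch\delta\chi$, and letting $h\downarrow0$,
\[\cL w_s-\partial_sw_s\le C\delta\chi.\]
From \eqref{eq:U} and $\int\psi'=\int\psi''=0$, we obtain
\[|w_s-u_s|\le C\delta\chi,\qquad\|\nabla^kw_s\|_\infty\le C\delta^{1-k}\ \ (1\le k\le N),\qquad|\partial^l_sw_s|\le C\delta\theta^{-l}\chi\ \ (l=1,2).\]
Also, $\|w_s\|_\infty\le C/\delta\le C\delta^{1-N}$. Thus \eqref{eq:barrier} holds with $\eta=C\delta$. Lemma~\ref{le:barrier}, applied to $f$ and to $-f$, concludes the proof.
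\end{proof}

We turn to part ii). The case $\beta=1$ follows from part i) and Proposition~\ref{pr:sde}, so let $\beta=p+\vartheta>1$. Fix $\delta\in(0,1]$ and set
\[a_k:=\delta^{-(k-\beta)_+}\qquad(k\ge0).\]
We have $a_0=a_1=1$ and $a_k\le a_{k+1}\le a_k/\delta$. As $x\mapsto(x+1-\beta)_+$ is non-decreasing and superadditive on $\R_+$,
\begin{equation}\label{eq:prod}
a_{k_1}\cdots a_{k_j}\le a_k\qquad\text{whenever all }k_i\ge1\text{ and }\sum_i(k_i-1)\le k-1.
\end{equation}
Choose $\phi\in\sC^\infty_c$ with integral $1$ and vanishing moments of orders $1$ to $p$. Let $g^\delta$ be the convolution of $g$ with $\delta^{-D}\phi(\cdot/\delta)$. Classically,
\begin{equation}\label{eq:moll}
\|g-g^\delta\|_\infty\le C[g]_\beta\delta^\beta,\qquad\|\nabla^kg^\delta\|_\infty\le C_k[g]_\beta a_k\quad(k\ge1).
\end{equation}

Let $P^\delta_s$ and $\cL^\delta$ be the semigroup and the generator of \eqref{eq:sde} with coefficients $b^\delta,\sigma^\delta,F^\delta$. For a scalar or tensor-valued function $g$, define the carr\'e du champ
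\[\Gamma(g)(x):=\sum_l|(\sigma^\delta_l\cdot\nabla)g(x)|^2+\int|g(x+F^\delta(x,\xi))-g(x)|^2\,\Lambda(d\xi),\]
where the $\sigma^\delta_l$ are the columns of $\sigma^\delta$. It satisfies
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\cL^\delta|g|^2=2\langle g,\cL^\delta g\rangle+\Gamma(g),\qquad\Gamma(g)^{1/2}\le C(1+|x|)\|\nabla g\|_\infty,\\
\Gamma(g_1g_2)^{1/2}\le\|g_1\|_\infty\Gamma(g_2)^{1/2}+\|g_2\|_\infty\Gamma(g_1)^{1/2}.
\end{gathered}
\end{equation}
Given $f$ with $\|f\|_\infty+[f]_\beta\le1$, we now set
\[u_s:=P^\delta_sf^\delta,\qquad e_k:=a_k^{-1}\,\Gamma(\nabla^ku_s)^{1/2}.\]
The estimates that we need are gathered in a lemma, proved in Section~\ref{sec:appendix}.

\begin{lemma}[Estimates for the smoothed equation]\label{le:smooth}
The function $u$ is smooth and solves $\partial_su=\cL^\delta u$. For $s\le T+1$, $k\ge0$, $l\in\{1,2\}$ and $g\in\sC^\infty_b$, with constants depending on $k$ but not on $\delta$,
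\begin{align}
\|\nabla^ku_s\|_\infty&\le Ca_k,\label{eq:tame}\\
|\nabla^k\cL^\delta u_s-\cL^\delta\nabla^ku_s|&\le Ca_k(1+e_1+\dots+e_k),\label{eq:comm}\\
|\partial_s^l\nabla^ku_s|&\le C(1+|x|)^{2l}a_{k+l/\alpha},\label{eq:time}\\
|\cL g-\cL^\delta g|&\le C\delta^\beta\left(\|\nabla g\|_\infty+\Gamma(\nabla g)^{1/2}+\delta^\beta\|\nabla^2g\|_\infty\right).\label{eq:pert}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}.ii)]
Let $n=m(t)$ and $\delta=\delta_n$. By \eqref{eq:tame} and \eqref{eq:pert},
\begin{equation}\label{eq:defect}
|(\cL-\partial_s)u|=|(\cL-\cL^\delta)u|\le C\delta^\beta(1+e_1).
\end{equation}
When $\beta<2$, the term $e_1$ need not be bounded uniformly in $\delta$. We shall absorb it with a corrector.

\emph{Step 1: energy inequalities.} For $k\ge1$, let $V_k:=a_k^{-2}|\nabla^ku|^2$. By \eqref{eq:tame} and \eqref{eq:Gamma},
\[\|\nabla^jV_k\|_\infty\le C\delta^{-j}\quad(j\ge0),\qquad\Gamma(\nabla V_k)^{1/2}\le C\delta^{-1}(e_k+e_{k+1}).\]
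With $\omega:=\delta^{\beta-1}\le1$, \eqref{eq:pert} then gives
\[|(\cL-\cL^\delta)V_k|\le C\omega(1+e_k+e_{k+1}).\]
On the other hand, by \eqref{eq:Gamma}, \eqref{eq:tame} and \eqref{eq:comm},
\[(\cL^\delta-\partial_s)V_k=e_k^2+2a_k^{-2}\langle\nabla^ku,\cL^\delta\nabla^ku-\nabla^k\cL^\delta u\rangle\ge e_k^2-C(1+e_1+\dots+e_k).\]
Altogether,
\begin{equation}\label{eq:energy}
(\cL-\partial_s)V_k\ge e_k^2-C(1+e_1+\dots+e_k+\omega e_{k+1}).
\end{equation}

\emph{Step 2: closing the hierarchy.} Fix an integer $J\ge1/(\beta-1)$, so that $\omega^J\le\delta$, and set
\[V:=\sum_{k=1}^J\omega^{k-1}V_k.\]
Multiply \eqref{eq:energy} by $\omega^{k-1}$ and sum. Since $\omega^{k-1}\le\omega^{i-1}$ for $i\le k$, we find
\[(\cL-\partial_s)V\ge\sum_{k=1}^J\omega^{k-1}(e_k^2-Ce_k)-C-C\omega^Je_{J+1}.\]
By \eqref{eq:Gamma} and \eqref{eq:tame}, $e_{J+1}\le C(1+|x|)/\delta$. Hence
\begin{equation}\label{eq:V}
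(\cL-\partial_s)V\ge\tfrac12e_1^2-C\chi.
\end{equation}

\emph{Step 3: the barrier.} Let $w:=u-\delta^\beta V$ and $\overline w:=u+\delta^\beta V$. By \eqref{eq:defect} and \eqref{eq:V},
\[(\cL-\partial_s)w\le C\delta^\beta\chi,\qquad(\cL-\partial_s)\overline w\ge-C\delta^\beta\chi.\]
It\^o's formula for the solution of \eqref{eq:sde} turns these inequalities into
\[P_sw_0\le w_s+C\delta^\beta\chi,\qquad\overline w_s\le P_s\overline w_0+C\delta^\beta\chi.\]
The functions $w_0-f$, $\overline w_0-f$ and $\overline w_s-w_s$ are uniformly $\mathcal O(\delta^\beta)$, so that $|w_s-P_sf|\le C\delta^\beta\chi$.

Next, $w_s\in\sC^\infty_b$ and $\|w_s\|_N\le C\delta^{\beta-N}$, while $\epsilon_n\le\delta^N$. Finally, \eqref{eq:time} and $d\ge4$ give, for $l=1,2$,
\[|\partial^l_sw|\le C\chi\,(a_{l/\alpha}+\delta^{\beta-l/\alpha})\le C\chi\,(1+\delta^{\beta-2/\alpha}),\]
while $\gamma_{n+1}\le\delta^{2/\alpha}$. Thus \eqref{eq:barrier} holds with $\eta=C(\delta^\beta+\gamma_{n+1})$, and Lemma~\ref{le:barrier} applied to $\pm f$ proves ii).

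The last assertion of the theorem follows from $\tau_{m(t)}\ge t-1$ and from the bound $\delta_n\le(\gamma_n\vee\epsilon_n)^{1/N}$, which holds when $N\ge2/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For $\nu=(\nu_n,\dots,\nu_{n'})\in\mathcal K^{n'-n+1}$ and $w=(w_{n+1},\dots,w_{n'})\in\sD^{n'-n}$, set
\[\Psi(\nu,w):=\nu_{n'}(f-w_{n'})+\sum_{k=n}^{n'-1}\Big[\nu_k(w_{k+1}+\gamma_{k+1}\cL w_{k+1}-w_k)+M_1\gamma_{k+1}\epsilon_k\|w_{k+1}\|_N\Big].\]
Each $\nu_k$ appears once, so that $\sup_\nu\Psi(\nu,w)$ is the expression in braces in the statement. Grouping the terms according to $w_{k+1}$ instead, we get
\[\Psi(\nu,w)=\nu_{n'}(f)-\nu_n(w_n)+\sum_{k=n}^{n'-1}\Big[M_1\gamma_{k+1}\epsilon_k\|w_{k+1}\|_N-\nu_{k+1}(w_{k+1})+\nu_k(w_{k+1}+\gamma_{k+1}\cL w_{k+1})\Big].\]
Since $\sD$ is a linear space, $\inf_w\Psi(\nu,w)$ equals $\nu_{n'}(f)-\nu_n(w_n)$ if $\nu$ is admissible, and $-\infty$ otherwise.

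The set $\mathcal K$ is convex and weakly compact. The function $\Psi$ is convex in $w$, and it is affine and continuous in $\nu$ because the integrands are continuous and $o(\chi)$. Under these conditions, Fan's minimax theorem \cite{Fan} states that $\sup_\nu\inf_w\Psi=\inf_w\sup_\nu\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
Cut $[t,t+s]$ at the points $t+j$, where $j$ is an integer. The triangle inequality, the contraction and Theorem~\ref{th:main} with $T=1$ give
\[d_\star(\mu_{t+s},\Phi(\mu_t,s))\le C\sum_{0\le j<s}\e^{-v(s-j)}\eta_{m(t+j)}.\]
As $(\eta_n)$ is non-increasing, the first bound follows. For the second one, use this inequality on an interval starting at $0$, together with $\eta_{m(j)}\le\int_{j-1}^j\eta_{m(s)}ds$ for $j\ge1$ and $d_\star(\Phi(\mu_0,t),\pi)\le C\e^{-vt}$.

Under the last hypothesis, there is $v'\in(0,v)$ such that $\eta_k\le C\eta_n\e^{v'(\tau_n-\tau_k)}$ for all $k\le n$. At $t=\tau_n$, both terms of the second bound are then at most $C\eta_n$.
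\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{Appendix for jump diffusions}

\begin{proof}[Proof of Proposition~\ref{pr:sde}]
For $f\in\sC^2_b$, the integro-differential operator in It\^o's formula maps $f$ to a continuous function which is $\mathcal O((1+|x|)^{2\vee(q+1)})$, hence $o(\chi)$. The bound $P_t\chi\le C\chi$ provides uniform integrability, which identifies this function with $\cL f$. The same bound and It\^o's isometry give $\E|X^x_t-x|\le C\chi(x)t^\alpha$.

Let $X$ and $X'$ be the solutions started at $x$ and $y$ with the same noise, and let $\Delta:=X-X'$. For $\delta>0$ and $|z|\le\delta$, write $\rho:=\rho_\delta(\Delta-z)$, and note that $|\Delta|\le\sqrt2\,\rho$. The function $\rho_\delta$ is $1$-Lipschitz. By concavity of the square root, it satisfies
\[\rho_\delta(\zeta+\zeta')\le\rho_\delta(\zeta)+\nabla\rho_\delta(\zeta)\cdot\zeta'+\frac{|\zeta'|^2}{2\rho_\delta(\zeta)}.\]
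The drift of the process $\rho$ is therefore at most
\[\frac{\langle b(X)-b(X'),\Delta-z\rangle}\rho+\frac{L|\Delta|^2}{2\rho}+L|\Delta|\le5L\rho+C\delta(\chi(X)+\chi(X')).\]
Localization and Gr\"onwall's lemma give \eqref{eq:coup} with $r=5L$. The case $\delta=0$ follows by passing to the limit, and it also shows that $P_t$ preserves $\sC^0_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:smooth}]
We use the following standard facts \cite[Section~3]{Kun}. Suppose that the coefficients of \eqref{eq:sde} are smooth, that the derivatives of $b$ and $\sigma$ are bounded, and that each derivative of $F$ is dominated by a function lying in every $L^q(\Lambda)$, $q\ge2$. Then the solution is smooth in its starting point, and its derivatives have moments of all orders and solve the formally differentiated equations. By \eqref{eq:moll}, this applies to the smoothed equation. With It\^o's formula, it shows that $u$ is smooth and solves $\partial_su=\cL^\delta u$.

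\emph{Proof of \eqref{eq:tame}.} The case $k=0$ is clear. Let $Z_k$ be the derivative of order $k\ge1$ of the smoothed flow. We claim that $\|Z_k\|_{L^q}\le C_{k,q}a_k$ for all $q\ge2$, uniformly in the starting point and in $s\le T+1$.

The process $Z_k$ solves a linear equation whose coefficients $\nabla b^\delta$, $\nabla\sigma^\delta$, $\nabla F^\delta$ are bounded by $C$, $C$ and $C\kappa$. For $k\ge2$, it starts at $0$ and has source terms
\[\nabla^jg(X)[Z_{k_1},\dots,Z_{k_j}],\qquad g\in\{b^\delta,\sigma^\delta,F^\delta\},\quad j\ge2,\quad k_1+\dots+k_j=k.\]
By induction, H\"older's inequality, \eqref{eq:moll} and \eqref{eq:prod}, their norms in $L^q$ are at most $Ca_ja_{k_1}\cdots a_{k_j}\le Ca_k$, with an extra factor $\kappa$ when $g=F^\delta$. The $L^q$ inequality for stochastic integrals and Gr\"onwall's lemma prove the claim. Now $\nabla^ku_s$ is the expectation of a sum of terms of the same form, with $g=f^\delta$ and $j\ge1$. This gives \eqref{eq:tame}.

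\emph{Proof of \eqref{eq:comm}.} We drop the superscript $\delta$ on the coefficients. By the formulas of Leibniz and Fa\`a di Bruno, $\nabla^k\cL^\delta g-\cL^\delta\nabla^kg$ is a finite sum of tensor contractions of five types:
\begin{align*}
&\text{(a)}\quad\nabla^jb\cdot\nabla^{k-j+1}g,\\
&\text{(b)}\quad\nabla^i\sigma_l\cdot\nabla^j\sigma_l\cdot\nabla^{k-i-j+2}g,\\
&\text{(c)}\quad\int\nabla^{j_1}F\cdots\nabla^{j_r}F\cdot(\nabla^{k+r-j_1-\dots-j_r}g)(x+F)\,d\Lambda\qquad(r\ge2),\\
&\text{(d)}\quad\nabla^j\sigma_l\cdot(\sigma_l\cdot\nabla)\nabla^{k-j+1}g,\\
&\text{(e)}\quad\int\nabla^jF\cdot\left[(\nabla^{k-j+1}g)(x+F)-\nabla^{k-j+1}g(x)\right]d\Lambda.
\end{align*}
All the orders of differentiation displayed are at least $1$. Type (e) arises by pairing the terms of $\nabla^k[g(x+F)]$ which contain exactly one derivative of $F$ with the corresponding terms of $\nabla^k[F\cdot\nabla g]$.

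Take $g=u_s$. By \eqref{eq:moll}, \eqref{eq:tame} and \eqref{eq:prod}, the terms (a), (b) and (c) are at most $Ca_k$, since $\kappa^r$ is integrable for $r\ge2$. By the Cauchy--Schwarz inequality, the terms (d) and (e) are at most
\[Ca_j\Gamma(\nabla^{k-j+1}u_s)^{1/2}=Ca_ja_{k-j+1}e_{k-j+1}\le Ca_ke_{k-j+1}.\]

\emph{Proof of \eqref{eq:time}.} Suppose that, for some integers $i,q\ge0$, a smooth function $g$ satisfies $|\nabla^kg|\le C_k(1+|x|)^qa_{k+i}$ for all $k\ge1$. Recall that $|F(x,\xi)|\le C\kappa(\xi)(1+|x|)$, with $\kappa$ bounded. By \eqref{eq:prod} and the mean value theorem, the terms (a)--(e) are at most $C(1+|x|)^{q+1}a_{k+i+1}$. Moreover,
\[|\cL^\delta\nabla^kg|\le C(1+|x|)^{q+2}a_{k+i+1/\alpha},\]
by Taylor's formula at order $2$ if $\alpha=\frac12$, and at order $1$ if $\alpha=1$. The same bound thus holds for $|\nabla^k\cL^\delta g|$, for all $k\ge0$. Apply this to $g=u_s$, and then to $g=\cL^\delta u_s$. Since $\partial_s^lu=(\cL^\delta)^lu$, we obtain \eqref{eq:time}.

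\emph{Proof of \eqref{eq:pert}.} We restore the superscripts. The drift contributes at most $C\delta^\beta\|\nabla g\|_\infty$. For the diffusion, with $h_l:=\sigma_l-\sigma_l^\delta$,
\[\nabla^2g[\sigma_l,\sigma_l]-\nabla^2g[\sigma^\delta_l,\sigma^\delta_l]=2h_l\cdot(\sigma^\delta_l\cdot\nabla)\nabla g+\nabla^2g[h_l,h_l].\]
For the jumps, with $h:=F-F^\delta$,
\[g(x+F)-g(x+F^\delta)-h\cdot\nabla g(x)=h\cdot\left[\nabla g(x+F^\delta)-\nabla g(x)\right]+\mathcal O(|h|^2\|\nabla^2g\|_\infty).\]
Since $|h_l|\le C\delta^\beta$ and $|h|\le C\kappa\delta^\beta$, the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\subsection{Appendix for the penalized bandit algorithm}

The difficulty is that the mean drift may be arbitrarily weak near the wrong equilibrium $x=0$. We first show that the penalty alone drives the algorithm away from this point faster than any power of $n$.

\begin{proof}[Proof of Lemma~\ref{le:moments}]
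Let $z_n:=1-x_n$. Condition on $z_n=z=1-x$, and write $\gamma=\gamma_{n+1}$ and $\Delta=z_{n+1}-z_n$. Set
\[H:=zp_1(x)-xp_0(x)\ge0,\qquad\widetilde H:=z\widetilde p_1(x)-x\widetilde p_0(x).\]
Then
\[|\Delta|\le\gamma,\qquad\E[\Delta]=-\gamma H-\gamma^2\widetilde H,\qquad\E[\Delta^2]\le\gamma^2(z^2p_1(x)+x^2p_0(x))+\gamma^4.\]
Fix an integer $q\ge2$ and $A\ge0$, and let $g(z):=z^q\e^{Az}$. Constants may depend on $q$ and $A$.

\emph{The region $z\le\frac12$.} By \eqref{eq:bandit}, we have $p_0(x)\le Cz$, and $H\ge c_0z$ for some $c_0\in(0,1]$. In particular, $\E[\Delta^2]\le C\gamma^2(z+\gamma)$. Moreover, $zg'(z)\ge qg(z)$ and $g'(z)\le Cz^{q-1}$, while $g''\le C(z+\gamma)^{q-2}$ between $z$ and $z+\Delta$. Taylor's formula and Young's inequality give
\begin{equation}\label{eq:near}
\E[g(z+\Delta)]-g(z)\le-qc_0\gamma g(z)+C\gamma^2(z+\gamma)^{q-1}\le-c_0\gamma g(z)+C\gamma^{q+1}.
\end{equation}

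\emph{The region $z>\frac12$.} Take $A=2(q+1)/\widetilde p_1(0)$. Let $\ell:=g'(z)/g(z)\in[A,A+2q]$, and note that $0\le g''(z)\le\ell^2g(z)$. Since $zp_1(x)=H+xp_0(x)$, we have $z^2p_1(x)+x^2p_0(x)\le H+2x$. As soon as $\gamma(A+2q)\le1$, Taylor's formula gives
\begin{align*}
\frac{\E[g(z+\Delta)]}{g(z)}-1&\le-\ell(\gamma H+\gamma^2\widetilde H)+\tfrac12\ell^2\gamma^2(H+2x)+C\gamma^3\\
&\le-\ell\gamma^2\left(\frac H{2\gamma}+\widetilde H-\ell x\right)+C\gamma^3.
\end{align*}
Choose $x_*\in(0,\frac12)$ such that $\widetilde H-(A+2q)x\ge\widetilde p_1(0)/2$ for $x\le x_*$. On $[x_*,\frac12]$, the function $H$ is bounded away from $0$. For $n$ large, the last bracket is thus at least $\widetilde p_1(0)/2$ on the whole region, and
\begin{equation}\label{eq:far}
\E[g(z+\Delta)]\le(1-q\gamma^2)g(z).
\end{equation}

\emph{Conclusion.} For $n$ large, $c_0\gamma\ge q\gamma^2$, so that \eqref{eq:near} and \eqref{eq:far} yield
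\[\E[g(z_{n+1})]\le\left(1-\frac q{n+1}\right)\E[g(z_n)]+Cn^{-(q+1)/2}.\]
Since $q>(q-1)/2$, an induction shows that $\E[g(z_n)]=\mathcal O(n^{-(q-1)/2})$. As $q$ is arbitrary, $\prob(z_n>\frac12)$ decays faster than any power of $n$.

Now use \eqref{eq:near} with $A=0$ on $\{z_n\le\frac12\}$, and the bound $z_{n+1}\le1$ on the complement:
\[\E[z_{n+1}^q]\le(1-c_0\gamma)\E[z_n^q]+C\gamma^{q+1}+\prob(z_n>\tfrac12)\le(1-c_0\gamma)\E[z_n^q]+C\gamma^{q+1}.\]
Divide by $\gamma^q$ and recall that $\gamma_n/\gamma=1+\mathcal O(\gamma^2)$. For $n$ large, we get
\[\E[y_{n+1}^q]\le(1-c_0\gamma/2)\E[y_n^q]+C\gamma,\]
and the sequence $(\E[y_n^q])$ is therefore bounded.
\end{proof}

\end{document}
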